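\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\bk}{\bar\kappa}
\newcommand{\bh}{\bar h}
\newcommand{\La}{\Lambda}
\newcommand{\intd}{\int_0^{2\pi}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Quantitative classification of convex solutions]{A sharp quantitative classification of compact convex solutions to the curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a closed convex solution $\Gamma_t$ to the curve shortening flow in $\mathbb R^2$ which is defined for $-T<t<0$ and becomes extinct at $t=0$. We prove that a single ancient solution, made of contracting circles or of Angenent ovals, approximates $\Gamma_t$ at all times with relative error at most $C|t|/T$, where $C$ is an absolute constant. The case $T=\infty$ is the classification theorem of Daskalopoulos, Hamilton and Sesum. We find the optimal constants as $|t|/T\to0$: they are $3/2$ for the inner and $1/2$ for the outer approximation. We also show that convexity cannot be relaxed to a bound on the total curvature.
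\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_t$ be a family of closed embedded curves in $\mathbb R^2=\mathbb C$, with position $z=x+iy$ and counterclockwise arclength $s$. The family moves by the curve shortening flow if
\begin{equation}\label{csf}
z_t=z_{ss}.
\end{equation}
Gage and Hamilton \cite{GH} showed that under \eqref{csf} a convex curve contracts to a point and becomes round in the process. Grayson \cite{Gr} extended this to all embedded curves.

Except in Proposition \ref{prop-nonconvex} and its proof, $\Gamma_t$ will be a convex solution, defined for $-T<t<0$, which becomes extinct at $t=0$. It bounds a convex body $K_t$ of area $2\pi|t|$. We parametrize $\Gamma_t$ by the angle $\dd$ of the outer normal $\nu=e^{i\dd}$. The support function $h$ and the curvature $\ka>0$ satisfy $h_t=-\ka$ and $h_{\dd\dd}+h=1/\ka$, and the pressure $p=\ka^2$ satisfies
\begin{equation}\label{eqn-p}
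p_t=p\,p_{\dd\dd}-\tfrac12p_\dd^2+2p^2 .
\end{equation}
The Harnack estimate \cite{Ha,An} states that
\begin{equation}\label{harnack}
\ka(\dd,t)\sqrt{t+T}\quad\text{is nondecreasing in }t .
\end{equation}
If the extinction point is the origin, then $h=\int_t^0\ka\,dt'$, and therefore
\begin{equation}\label{upper}
\ka(\dd,t)\le\Big(\frac T{t+T}\Big)^{1/2}\,\frac{h(\dd,t)}{|t|}.
\end{equation}

A solution is ancient if $T=\infty$. Daskalopoulos, Hamilton and Sesum \cite{DHS} proved that the pressure of a closed convex ancient solution is one of the functions
\begin{equation}\label{family}
p^\La(\dd,t)=\tfrac12|\La|\coth(|\La||t|)+\tfrac12\operatorname{Re}(\La e^{2i\dd}),\qquad\La\in\mathbb C .
\end{equation}
Here $p^0=1/(2|t|)$ gives the {\em contracting circles}, and $\La\ne0$ gives the {\em Angenent ovals}. We write $O^\La_t$ for the corresponding bodies, centered at the origin, and $h^\La$ for their support functions.

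Building on work of Wang \cite{W}, Bourni, Langford and Tinaglia \cite{BLT} extended the classification to noncompact convex curves. Choi, Seo, Su and Zhao \cite{CSSZ} classified the embedded ancient solutions of finite entropy, and showed in particular that the closed ones are convex. Without an entropy bound there are closed nonconvex examples \cite{Ch,ZOKA}. All of these results concern solutions with infinite lifetime.

When $T$ is finite, the approach to a circle is described in \cite{GH}, and to higher order by Huang and Zhu \cite{HZ}. Andrews and Bryan \cite{AB} bound the curvature from above by that of an Angenent oval. These estimates depend on the initial curve. They have to, since a convex curve can stay far from round for almost all of its life. The result closest to ours is due to Hu \cite[Theorem 6.1]{Hu}. He shows that if a convex body is stretched more and more in one direction, then the resulting flows converge, at bounded times before extinction, to an Angenent oval, which he identifies. That theorem gives no rate.

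We prove a form of the classification which applies to every closed convex solution, at every time. For convex bodies with the origin in their interior, put
$$d(K,L)=\max_\dd\big|\log (h_K/h_L)\big| .$$
This is the least $d$ for which $e^{-d}L\subset K\subset e^dL$. Put also
$$\delta=|t|/T,$$
the fraction of the initial area that is left at time $t$. Our main result is the following.

\begin{thm}\label{thm-main}
There is an absolute constant $C$ with the following property. Let $\Gamma_t$, $-T<t<0$, where $0<T\le\infty$, be a closed convex solution which shrinks to the origin at $t=0$. Then the limit
$$\La=\lim_{t\to0}\frac2\pi\intd p(\dd,t)\,e^{-2i\dd}\,d\dd$$
exists and, with $\mathcal E=\delta\min\{1,(\delta+|\La||t|)^{5/2}\}\le\delta$, we have
\begin{itemize}
\item $d(K_t,O^\La_t)\le C\mathcal E$ for $-T<t<0$,
\item $\max_\dd|p-p^\La|\le C\mathcal E\max_\dd p^\La$ for $-T/2\le t<0$.
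\end{itemize}
\end{thm}

For $T=\infty$ we have $\mathcal E=0$ and recover the theorem of \cite{DHS}, which is not used in the proof. The factor $\delta$ cannot be improved, and we determine the best constants in front of it.

\begin{thm}\label{thm-sharp}
For every $\eta>0$ there is $\delta_\eta>0$ such that every solution as in Theorem \ref{thm-main} satisfies
$$\big(1-(\tfrac32+\eta)\delta\big)\,O^\La_t\subset K_t\subset\big(1+(\tfrac12+\eta)\delta\big)\,O^\La_t\qquad\text{whenever }\delta\le\delta_\eta .$$
Neither $\frac32$ nor $\frac12$ can be replaced by a smaller number.
\end{thm}

Both constants are approached by flat triangles. We do not determine the best constant in the estimate for the pressure.

By \cite{CSSZ}, a closed embedded ancient solution with bounded total curvature is convex. It is therefore natural to wonder whether such a bound can replace convexity in Theorem \ref{thm-main}. It cannot, however close the bound is to $2\pi$.

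\begin{prop}\label{prop-nonconvex}
Let $\delta\in(0,1)$, $\eta>0$ and $S>1$. There is a closed embedded solution on an interval $[-T,0)$, extinct at $t=0$, such that $\int_{\Gamma_t}|\ka|\,ds\le2\pi+\eta$ for all $t$, and the convex hull of $\Gamma_{-\delta T}$ has more than $S$ times the area enclosed by $\Gamma_{-\delta T}$.
\end{prop}

The paper is organized as follows. In section \ref{sec-lyapunov} we treat solutions of bounded eccentricity, using a monotone functional from \cite{DHS}. In section \ref{sec-sides} we study the long sides of a thin solution. In section \ref{sec-classify} we estimate the angle at which a thin solution crosses the foliation by Angenent ovals, and prove Theorem \ref{thm-main}. Theorem \ref{thm-sharp} is proved in section \ref{sec-sharp}, and Proposition \ref{prop-nonconvex} in section \ref{sec-convexity}.

By restricting to $[-T',0)$ and letting $T'\uparrow T$, we may assume throughout that $T<\infty$ and that the solution is smooth on $[-T,0)$.

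\section{The Lyapunov functional and the limit as $t\to0$}\label{sec-lyapunov}

In this section $T=2$, the curve $\Gamma_{-2}$ has length at most $D$, and constants may depend on $D$.

\begin{lem}\label{lem-compact}
For $-1\le t<0$ we have $C^{-1}\le|t|p\le C$ and $|t||\partial_\dd^kp|\le C_k$. Moreover $2|t|p\to1$ as $t\to0$, uniformly in $\dd$ and uniformly over all such solutions.
\end{lem}

\begin{proof}
Let $L(t)$ be the length of $\Gamma_t$. By Gage's theorem \cite{G}, $L^2/|t|$ is nonincreasing, so by scaling it is enough to prove the bounds at $t=-1$. On $[-\frac32,-1]$ we have $\ka\le C$ by \eqref{upper}. Fix a smooth convex body which contains a square of side $D$ and has one side of this square in its boundary. For each $\dd$, a rigid copy of this body contains $K_{-2}$ and shares with it the supporting line with normal $e^{i\dd}$. The copy moves strictly inward under the flow, so $h(\dd,-2)-h(\dd,-\frac32)\ge c>0$ by comparison. Then \eqref{harnack} bounds $\ka$ from below on $[-\frac32,-1]$. Thus \eqref{eqn-p} is uniformly parabolic there, and the derivative bounds follow.

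Up to translations, our solutions therefore form a precompact family in $C^\infty_{loc}$ on $[-1,0)$. On its closure, the continuous functions $L(t)^2/|t|$ decrease pointwise to $8\pi^2$ as $t\to0$, by \cite{GH}. The convergence is uniform by Dini's theorem. The derivative bounds and the equality case of the isoperimetric inequality now give the last assertion.
\end{proof}

Following \cite{DHS}, we put $\alpha=p_\dd$ and $I=\intd(\alpha_\dd^2-4\alpha^2)\,d\dd$. Differentiating \eqref{eqn-p} and integrating by parts, we get
\begin{equation}\label{eq-I}
\alpha_t=p\,(\alpha_{\dd\dd}+4\alpha),\qquad I'=-2\intd p\,(\alpha_{\dd\dd}+4\alpha)^2\,d\dd .
\end{equation}
Let $\alpha_l$ be the component of $\alpha$ with frequencies $\pm l$, let $\alpha^\perp=\alpha-\alpha_2$, and let $\|\cdot\|$ be the $L^2$ norm.

\begin{lem}\label{lem-I}
There is an absolute $\eta_0\in(0,\frac18]$ such that, whenever $\max_\dd\big|2|t|p-1\big|\le\eta_0$,
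$$I\ge4\|\alpha^\perp\|^2\qquad\text{and}\qquad I'\le-10\,(\min p)\,I .$$
\end{lem}

\begin{proof}
Let $q(\dd)=p(\dd)-p(\dd+\pi)$. Since the curve is closed, $\intd e^{i\dd}p^{-1/2}d\dd=0$. Also
$$p^{-1/2}(\dd)-p^{-1/2}(\dd+\pi)=-\tfrac12(2|t|)^{3/2}(1+O(\eta_0))\,q(\dd).$$
Hence $\|q_1\|\le C\eta_0\|q\|$, and so $\|q_1\|\le\|q-q_1\|$ if $\eta_0$ is small. As $q/2$ consists of the odd frequencies of $p$, this gives $\|\alpha_1\|^2\le\frac19\sum_{l\ge3}\|\alpha_l\|^2$. The first inequality now follows from $I=\sum_{l\ge1}(l^2-4)\|\alpha_l\|^2$. The second follows from \eqref{eq-I}, because $(l^2-4)^2\ge5(l^2-4)$ for every integer $l\ge1$.
\end{proof}

In the next statement the origin is arbitrary, and $z_0$ is the extinction point.

\begin{prop}\label{prop-round}
Suppose that $|h-h^{\La_0}|\le\e$ at $t=-1$, where $|\La_0|\le D$ and $\e\le D$. Then the limit $\La$ exists, $|\La-\La_0|+|z_0|\le C\e$, and for $-\frac12\le t<0$
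$$|p-p^\La|\le C\e|t|^{5/2},\qquad d(K_t-z_0,O^\La_t)\le C\e|t|^{7/2}.$$
\end{prop}

\begin{proof}
Two curves of positive curvature which bound convex bodies of equal area have the same curvature for some $\dd$. Otherwise the difference of their support functions, in a suitable order, would be the support function of a convex body, and the areas would differ. Therefore
\begin{equation}\label{eq-zero}
\max_\dd|p-p^{\La'}|\le C\|\alpha-p^{\La'}_\dd\|\qquad\text{for every }\La'\in\mathbb C .
\end{equation}

By Lemma \ref{lem-compact} there is $t_*=t_*(D)\in(-\frac12,0)$ such that Lemma \ref{lem-I} applies on $[t_*,0)$. The difference $g=h-h^{\La_0}$ solves
\begin{equation}\label{eq-g}
g_t=(p\,p^{\La_0})^{1/2}(g_{\dd\dd}+g),
\end{equation}
and the coefficient is controlled on $[-1,t_*]$ by Lemma \ref{lem-compact}. So $\|g\|_{C^4}\le C\e$ and $\|p-p^{\La_0}\|_{C^2}\le C\e$ on $[-\frac12,t_*]$. Since $I$ does not depend on $\alpha_2$, we get $I(t_*)\le C\e^2$.

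On $[t_*,0)$ we use $\int\alpha^2\alpha_\dd\,d\dd=0$ and $I\ge0$ to obtain
$$\frac d{dt}\|\alpha\|^2=\intd p\,(8\alpha^2-2\alpha_\dd^2)\,d\dd\le8\,(\osc p)\,\|\alpha\|^2 .$$
As $\osc p\le1/(8|t|)$, this gives $\|\alpha\|\le C|t|^{-1/2}$. Then $\osc p$ is integrable in time, and the same inequality gives $\|\alpha\|\le C$. By \eqref{eq-zero} with $\La'=0$,
\begin{equation}\label{eq-osc}
\big|p-1/(2|t|)\big|\le C .
\end{equation}
Lemma \ref{lem-I} now yields $4\|\alpha^\perp\|^2\le I\le C\e^2|t|^5$. In particular $\|\alpha_\dd\|\le C$.

Let $\La(t)=\frac2\pi\intd pe^{-2i\dd}d\dd=\frac1{\pi i}\intd\alpha e^{-2i\dd}d\dd$. By \eqref{eq-I} and two integrations by parts,
$$\Big|\frac d{dt}\La(t)\Big|=\frac1\pi\Big|\intd\alpha^\perp(\alpha_\dd-4i\alpha)e^{-2i\dd}\,d\dd\Big|\le C\e|t|^{5/2}.$$
So $\La$ exists, $|\La-\La_0|\le C\e$, and $\|\alpha-p^\La_\dd\|\le C\e|t|^{5/2}$. With \eqref{eq-zero} this proves the estimate for $p$ on $[t_*,0)$. On $[-\frac12,t_*]$ the estimate follows from $|p^\La-p^{\La_0}|\le C\e$.

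Thus the curvatures of $K_t$ and $O^\La_t$ differ by at most $C\e|t|^3$. Integrating in time gives $|h-z_0\cdot\nu-h^\La|\le C\e t^4$. Both $h-z_0\cdot\nu$ and $h^\La$ are at least $c|t|^{1/2}$, so this bounds $d$. At $t=-\frac12$ it also bounds $z_0$.
\end{proof}

\begin{rem}
The power $|t|^{5/2}$ is optimal. Take a curve with the symmetries of an equilateral triangle and with $\alpha\ge c\sin3\dd$ on $[0,\frac\pi3]$, where $c>0$. Then $\La=0$. On this interval $c(t)\sin3\dd$ is a subsolution of the equation for $\alpha$ if $c'=-5c\max p$. By \eqref{eq-osc}, $\osc p$ is therefore at least a positive multiple of $|t|^{5/2}$.
\end{rem}

\section{The sides of a thin solution}\label{sec-sides}

From now on $c$ and $C$ denote positive absolute constants. We write $\Box=\partial_t-\partial_s^2$, where the time derivative follows the normal motion. The functions $x$, $y$ and $\dd$ are annihilated by $\Box$. Hence $\Box=\partial_t-\ka^2\partial_\dd^2$ on functions of $(\dd,t)$, and $\Box=\partial_t-x_s^2\partial_x^2$ on functions of $(x,t)$. In particular
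\begin{equation}\label{eq-exp}
\Box\,e^{\mu^2t\pm\mu x}=\mu^2y_s^2\,e^{\mu^2t\pm\mu x}\ge0,\qquad\Box\cos y=y_s^2\cos y .
\end{equation}

Let $y=f^+(x,t)$ and $y=-f^-(x,t)$ be the upper and lower boundaries of $K_t$. Each $f=f^\pm$ is concave in $x$ and solves $f_t=(\arctan f_x)_x$. The area $A(t)$ of $K_t\cap\{x>0\}$ satisfies
\begin{equation}\label{eq-area}
A'(t)=-\pi-\arctan f^+_x(0,t)-\arctan f^-_x(0,t).
\end{equation}
Bounds on the horizontal extent and on the central chord, like those in the next lemma and its proof, were also obtained in \cite[Lemma 3.1 and Proposition 3.3]{Hu}.

\begin{lem}\label{lem-sides}
Suppose that the extinction point is the origin, and that $K_{-T}$ has minimal width $1$, attained in the $y$ direction. There are absolute constants $c\le\frac14$, $C$ and $M_0$ such that, if $T$ is large, then for $-T\le t\le-M_0$ the functions $f^\pm$ are defined on $|x|\le c|t|$ and satisfy there
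\begin{equation}\label{eq-sides}
|f_x|\le\frac CT+Ce^{ct},\qquad|f_t|+|f_{xx}|\le\frac C{T\sqrt{t+T}}+Ce^{ct}.
\end{equation}
Moreover $(f^++f^-)(0,t)\ge c$, $\diam K_t\le C|t|$ and $\big|A(t)-\pi|t|\big|\le C$.
\end{lem}

\begin{proof}
We have $|y|\le1$ on $\Gamma_t$. By \eqref{eq-exp} and the maximum principle, $\max_{\Gamma_t}e^{t\pm x}/\cos y$ is nonincreasing, and it tends to $1$ as $t\to0$. Hence the projection of $K_t$ to the $x$ axis contains $[1-|t|,|t|-1]$. By concavity, $|f_x|\le16/|t|$ for $|x|\le\frac34|t|$ and $t\le-16$. Interior estimates in backward parabolic cylinders of radius $r=\min\{|t|,t+T\}^{1/2}$ then give
$$|f_t|+|f_{xx}|\le C/(r|t|)\qquad\text{for }|x|\le|t|/2 .$$
This proves \eqref{eq-sides} for $t\le-T/2$.

Now consider the region $|x|\le|t|/2$, $-T/2\le t\le-M_0$. Both $v=f_x$ and $v=f_t$ solve $v_t=(\sigma v_x)_x$ with $\sigma=(1+f_x^2)^{-1}$. If $M_0$ is large, then $|v|\le\frac12$ and $|\sigma_x|\le\frac14$. So $B=e^{t/8}\cosh(x/4)$ is a supersolution, and $B\ge\frac12$ on $|x|=|t|/2$. Therefore $|f_x|\le C/T+B$ and $|f_t|\le CT^{-3/2}+B$. Since $B\le e^{t/16}$ on $|x|\le|t|/4$, we obtain \eqref{eq-sides}.

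The area of a convex body is at least half the product of its diameter and its minimal width, so $\diam K_{-T}\le4\pi T$. Some vertical chord of $K_{-T}$ therefore has length at least $\frac12$. By concavity, the chord at $x=0$ has length at least $(T-1)/(8\pi T)$. By \eqref{eq-sides} it loses at most $CT^{-1/2}+Ce^{-cM_0}$ up to time $-M_0$, so it stays bounded below if $T$ and $M_0$ are large. The bound on the diameter follows, since $K_t$ has area $2\pi|t|$. The bound on $A$ follows by integrating \eqref{eq-area} backward from $-M_0$.
\end{proof}

We now choose the coordinates in which the solution will be compared with an oval. Let $M$ be a large constant, to be fixed in Proposition \ref{prop-angle}. Until then our constants do not depend on $M$, and $T$ is assumed large in terms of $M$. Put
$$t_1=-T^{1/8},\qquad t_2=-M .$$
Let $\ell^\pm$ be the tangent lines to $\Gamma_{t_1}$ at its two points with $x=0$. Their slopes are $O(1/T)$. As the new $x$ axis we take the nearly horizontal line whose reflection exchanges $\ell^+$ and $\ell^-$. As the new $y$ axis we take the perpendicular line which bisects the area of $K_{t_2}$. Finally we rescale the flow parabolically so that $\ell^\pm$ meet this axis at $y=\pm\frac\pi2$. We call these {\em adapted coordinates}.

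By Lemma \ref{lem-sides}, the change of coordinates consists of a rotation by $O(1/T)$, a translation by $O(1)$, and a dilation by a factor between $c$ and $C$. We keep the names $T,t_1,t_2$ for the rescaled times, and put $\e=1/T$. In adapted coordinates $|y|\le C$ on $K_{-T}$, and the conclusions of Lemma \ref{lem-sides} hold for $t\le t_2$, with new absolute constants. We keep this value of $c$ from now on. Furthermore $A(t_2)=\pi|t_2|$, and
$$\ell^\pm=\{y=\pm(\tfrac\pi2+ax)\}\qquad\text{with }|a|\le C\e .$$
Integrating \eqref{eq-sides} from the points of tangency, we get for $|x|\le c|t|$
\begin{align}
|f^\pm(x,t)-\tfrac\pi2-ax|&\le CT^{-5/4}+Ce^{ct},&&t_1\le t\le t_2,\label{eq-late}\\
|f^\pm(x,t)-\tfrac\pi2|&\le CT^{-3/2}|t|+C\e|x|,&&-T\le t\le t_1/2 .\label{eq-early}
\end{align}

\section{The classification of solutions with finite lifetime}\label{sec-classify}

We compare $K_t$, in adapted coordinates, with the standard oval
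$$O_t=O^1_t=\{Q\ge0,\ |y|<\tfrac\pi2\},\qquad Q=\cos y-e^t\cosh x .$$
Note that $O^\La_t=\La^{-1/2}O_{|\La|t}$ for $\La\ne0$, and that everywhere in the plane
\begin{equation}\label{eq-gradQ}
|\nabla Q|^2=1-e^{2t}-Q\,(2\cos y-Q)\ge1-e^{2t}-2|Q| .
\end{equation}
Let $\bh$ and $\bk$ be the support function and curvature of $O_t$. Put $\rho^2=1-e^{2t}$ and $b=e^{2t}/\rho^2$. On $\partial O_t$ we have
\begin{equation}\label{eq-oval}
\nabla Q=-\rho\,\nu,\qquad\bk=\rho^{-1}e^t\cosh x=(b+\cos^2\dd)^{1/2},\qquad\cos\dd=\bk\tanh x .
\end{equation}
The semiaxes of $O_t$ are $X=\max\bh=\operatorname{arccosh}e^{-t}$ and $Y=\min\bh=\arccos e^t$. For every $\La$ the function $p^\La$ increases with $t$, so
\begin{equation}\label{eq-nested}
O^\La_t\subset O^\La_{t'}\subset(t'/t)\,O^\La_t\qquad\text{for }t'<t<0 .
\end{equation}

By \eqref{eq-sides}, \eqref{eq-late}, \eqref{eq-early} and concavity, there is an absolute $\delta_0>0$, which we will decrease a few times, such that for $-\delta_0T\le t\le t_2$ we have $|y|\le2$ and $|\sinh z|\ge\frac12$ on $\Gamma_t$. For these times we define on $\Gamma_t$ the function
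$$F=\dd-\arg\sinh z .$$
On $\Gamma_t^+=\Gamma_t\cap\{x\ge0\}$ we take $|\dd|<\pi$ and $\arg\sinh z=y+\arg(1-e^{-2z})$, with the principal value. The left half $\Gamma_t^-$ is treated through the symmetry $z\mapsto-z$, here and in the proofs below. Then $F$ is smooth and bounded, and $F=\pm\arctan f_x^\pm$ at $x=0$. By \eqref{eq-oval}, the normal to $\partial O_t$ at $z$ has the direction of $\sinh z$. So $F$ is the angle at which $\Gamma_t$ crosses the foliation by ovals.

\begin{lem}\label{lem-identities}
Let $G=\cos y/\cosh x$ and $H=\sin y/\sinh x$. Along the flow,
$$\Box Q=y_s^2\,Q,\qquad\Box F=\frac{\sin2F}{|\sinh z|^2},\qquad F_s=\ka-\operatorname{Re}(e^{i\dd}\coth z),$$
$$G_s=\frac{|\sinh z|}{\cosh^2x}\sin F,\qquad H_s=\frac{|\sinh z|}{\sinh^2x}\cos F .$$
\end{lem}

\begin{proof}
The first identity follows from \eqref{eq-exp}. Since $z_s=ie^{i\dd}$ and $\Box z=0$, we have $(\log\sinh z)_s=ie^{i\dd}\coth z$ and $\Box\log\sinh z=-e^{2i\dd}/\sinh^2z$. Imaginary parts give the next two identities. Finally $\sinh z=\sinh x\cos y+i\cosh x\sin y$, and differentiating $G$ and $H$ shows that
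$$H_s\sinh^2x+iG_s\cosh^2x=e^{i\dd}\,\overline{\sinh z}=|\sinh z|\,e^{iF}.\qedhere$$
\end{proof}

At early times the two ends of the curve hardly interact, and we can estimate $F$ through the function $\dd-y$, which vanishes on a grim reaper. Lotay, Schulze and Sz\'ekelyhidi \cite{LSS} used such combinations of the angle and a coordinate to recognize translators.

\begin{lem}\label{lem-caps}
For each $\eta\in(0,c]$ there are $N=N(\eta)\ge1$ and $C_\eta$ with the following property. Let $-\min\{\delta_0,1/N\}T\le t\le t_1/2$, and suppose that $|f^\pm_x(x,Nt)|\le k$ for $|x|\le\eta N|t|$. Then
$$|F|\le k|x|+C_\eta(\e+T^{-3/2}|t|)\qquad\text{on }\Gamma_t .$$
\end{lem}

\begin{proof}
On $\Gamma^+_{t'}$, $Nt\le t'\le t$, the function $\omega=\dd-y$ satisfies $\Box\omega=0$ and $|\omega|\le C$. Let $E=C(\e+T^{-3/2}N|t|)$. By \eqref{eq-sides} and \eqref{eq-early}, $|\omega|\le E$ at the end points of these arcs. At time $Nt$ we have $|\omega|\le kx+E$ for $x\le\eta N|t|$. By \eqref{eq-exp} and the maximum principle,
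$$|\omega|\le kx+E+C\exp\Big(\frac{\eta^2}4(t'-Nt)+\frac\eta2(x-\eta N|t|)\Big).$$
At $t'=t$ we have $x\le C|t|$, so for large $N$ the exponential is at most $e^t\le\e$.

It remains to bound $\omega-F=\arg(1-e^{-2z})$. For $x\le c|t|$ its modulus is at most $Ce^{-2x}\big||y|-\frac\pi2\big|\le CE$, by \eqref{eq-early}. For $x\ge c|t|$ it is at most $Ce^{2ct}\le\e$.
\end{proof}

We apply the lemma with $\eta=c$, and take $\delta_0\le1/N(c)$. We can always choose $k=C\e$. For $t_1\le t\le t_1/2$ we can choose $k=|a|+CT^{-5/4}$. Indeed, \eqref{eq-sides} and \eqref{eq-late} give $f(1,Nt)-f(0,Nt)=a+O(T^{-5/4})$, and $|f_{xx}|\le CT^{-3/2}$. Therefore
\begin{equation}\label{eq-Fearly}
|F|\le C\e|t|\ \text{ on }[-\delta_0T,t_1],\qquad|F|\le|a||x|+C\e\ \text{ on }[t_1,t_1/2].
\end{equation}

Next we show that a bound on $F$ determines the position of the curve.

\begin{lem}\label{lem-static}
There is an absolute $k_0>0$ with the following property. Let $-\delta_0T\le t\le t_2$, and suppose that $|F|\le k\le k_0$ on $\Gamma_t$ and $\big|A(t)-\pi|t|\big|\le k|t|$. Let $e^{t_\pm}$ be the value of $G$ at the point where $\Gamma^\pm_t$ meets the $x$ axis. Then $|Q(\cdot,t_\pm)|\le2k$ on $\Gamma_t^\pm$, this arc lies within distance $Ck$ of $\partial O_{t_\pm}$, and
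$$|t_\pm-t|\le Ck|t|\le|t|/2,\qquad d(K_t,O_t)\le Ck .$$
\end{lem}

\begin{proof}
By Lemma \ref{lem-identities}, $H$ increases along $\Gamma_t^+$ and $G_s=\tan F\,\tanh^2x\,H_s$. Also $H=0$ on the $x$ axis, and $|H|\le1/\sinh x$, so $\tanh^2x\le1/(1+H^2)$. Integrating along $\Gamma^+_t$ from the axis to a point $z=x+iy$, we get
\begin{equation}\label{eq-integrate}
|Q(z,t_+)|=\cosh x\,|G(z)-e^{t_+}|\le\cosh x\int|\tan F|\,|d\arctan H| ,
\end{equation}
where
\begin{equation}\label{eq-mass}
\cosh x\int|d\arctan H|\le\cosh x\,\arctan\frac1{\sinh x}\le\min\Big\{\frac\pi2,\coth x\Big\}.
\end{equation}
Thus $|Q(\cdot,t_+)|\le2k$. At $x=0$, where $\cos y$ is small, this shows that $e^{t_+}\le\frac12$. So $O_{t_+}$ contains the unit disc. By \eqref{eq-gradQ}, the gradient line of $Q(\cdot,t_+)$ through $z$ reaches $\partial O_{t_+}$ within distance $Ck$. Hence
$$(1-Ck)O_{t_+}\subset K_t\subset(1+Ck)O_{t_+}\qquad\text{in the half plane }x\ge0 .$$
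Comparing areas gives $|t_+-t|\le Ck|t|$. The same holds on the left, and \eqref{eq-nested} then gives the bound on $d$.
\end{proof}

The next proposition is the main step. It continues \eqref{eq-Fearly} up to a bounded time before extinction, with no loss in the dependence on $T$.

\begin{prop}\label{prop-angle}
One can fix $M$ and $c_1>0$ so that the following holds for large $T$. For $t_1\le t\le t_2$ we have on $\Gamma_t$
\begin{align}
|F|&\le|a||x|+C\e,\label{eq-F}\\
|Q+ax|&\le CT^{-5/4}+C\e e^{c_1t}\qquad\text{where }|x|\le c_1|t| .\label{eq-center}
\end{align}
For $-\delta_0T\le t\le t_2$ we have
\begin{equation}\label{eq-all}
\max|F|+\big|A(t)-\pi|t|\big|+d(K_t,O_t)\le C\e|t| .
\end{equation}
\end{prop}

\begin{proof}
Let $n=\e+\max(|F|-|a||x|)_+$, where the maximum is taken over $\Gamma_t$ for $t_1\le t\le t_2$. Then $n\le C$. For these times $|F|\le Cn|t|$. Also $\big|A-\pi|t|\big|\le2n|t|$, by \eqref{eq-area} and $A(t_2)=\pi|t_2|$.

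\begin{claim}\label{claim-center}
With $c_1=c^2/8$, we have $|Q+ax|\le CT^{-5/4}+Cne^{c_1t}$ on $\Gamma_t\cap\{|x|\le c_1|t|\}$ for $t_1\le t\le t_2$.
\end{claim}

\begin{proof}
We work on the arcs $|x|\le c|t|$. On them $|Q|\le Cn|t|$. If $n|t|$ is small, this follows from Lemma \ref{lem-static} with $k=Cn|t|$, because $|e^{t_\pm}-e^t|\cosh x\le Ck|t|e^{t/4}\le Ck$. Otherwise it follows from $|Q|\le2$.

Hence $U=Q+ax$ satisfies $|U|\le Cn|t|$ and, by \eqref{eq-sides},
$$|\Box U|=y_s^2|Q|\le C(\e^2+e^{2ct})\,n|t| .$$
The integral of the right side over $[t_1,t]$ is at most $CT^{-5/4}+Cne^{ct}$. At time $t_1$ we have $|U|\le CT^{-5/4}$ by \eqref{eq-late}. The supersolution $B=e^{c^2t/4}\cosh(cx/2)$ is at least $\frac12e^{c^2|t|/4}$ on $|x|=c|t|$. So the maximum principle gives
$$|U|\le CT^{-5/4}+Cne^{ct}+CnB .$$
Finally $B\le e^{c_1t}$ for $|x|\le c|t|/4$.
\end{proof}

For large $M$ the claim covers $|x|\le9$. There $Q$ solves a uniformly parabolic linear equation, so interior estimates give $|Q|+|Q_s|\le C(\e+ne^{c_1t_2})$ for $|x|\le8$ and $t\ge t_1+1$. In this region $|F|\le\frac\pi2$, by \eqref{eq-sides} and \eqref{eq-late}. Since $G=e^t+Q/\cosh x$, the formula for $G_s$ gives
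$$|F|\le E:=C(\e+ne^{c_1t_2})\qquad\text{for }|x|\le8 .$$
By \eqref{eq-Fearly} we may enlarge $C$ so that this holds on all of $[t_1,t_2]$, so that $|F|\le|a||x|+E$ at time $t_1$, and so that $|a|\le E$.

On the arc $x\ge8$ let $\Psi=|a|x+E\,(2-e^{-x}\cosh y)$. Since $|y|\le2$, we have $\Psi\ge|a|x+E$ and
$$\Box\Psi=Ee^{-x}(\cosh y-2x_sy_s\sinh y)\ge Ee^{-x-2}\ge\frac{2E(x+2)}{\sinh^2x}\ge\frac{2\Psi}{\sinh^2x}.$$
By Lemma \ref{lem-identities}, $|\Box F|\le2|F|/\sinh^2x$. Hence $|F|\le\Psi$ on this arc. The arc $x\le-8$ is treated in the same way, and we conclude that
$$n\le\e+2E\le C\e+Ce^{c_1t_2}n .$$
Here $C$ does not depend on $M$. We fix $M$ so that $Ce^{c_1t_2}\le\frac12$ and obtain $n\le C\e$. This proves \eqref{eq-F} and \eqref{eq-center}. In particular $|f_x^\pm(0,t)|\le C\e$ for all $t\le t_2$. Now \eqref{eq-all} follows from \eqref{eq-Fearly}, \eqref{eq-area} and Lemma \ref{lem-static}, after decreasing $\delta_0$.
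\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $w$ be the minimal width of $K_{-T}$. There is an absolute $T_0$ such that the results above apply when $T\ge T_0w^2$. We first consider times with $\delta\le\delta_1:=\min\{\delta_0/2,1/4\}$.

\smallskip
{\em Case 1: $T\le T_0w^2$.} Rescale so that $T=2$. Since $\diam K_{-T}\le4\pi T/w$, the length of $\Gamma_{-2}$ is at most an absolute constant $D\ge2$. Proposition \ref{prop-round}, with $\La_0=0$ and $\e=D$, gives both estimates with $\delta^{7/2}\le\mathcal E$ in place of $\mathcal E$. Here we use $\max p^\La\ge1/(2|t|)$. It also gives $|\La|T\le C$.

\smallskip
{\em Case 2: $T\ge T_0w^2$.} We use adapted coordinates and denote the extinction point by $z_0$. Let $-\delta_1T\le t\le t_2$. By \eqref{upper} and Lemma \ref{lem-sides}, $\ka\le C$ on $[t-1,t]$. On this interval $|F|+|\Box F|\le C\delta$, so interior estimates give $|F_s|\le C\delta$ at time $t$.

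Let $z\in\Gamma_t^\pm$ have normal angle $\dd$. By Lemma \ref{lem-static} there is $z'\in\partial O_{t_\pm}$ with $|z-z'|\le C\delta$. Since $F$ vanishes identically on ovals, the normal angle at $z'$ is $\dd'=\dd+O(\delta)$. The formula for $F_s$, applied to both curves, gives $\ka(\dd,t)=\bk(\dd',t_\pm)+O(\delta)$. Now $|\bk_\dd|\le1$ and $|t_\pm-t|\le C\delta|t|$, while $|\bk_t|\le Ce^{t/2}$ between $t$ and $t_\pm$. Hence
\begin{equation}\label{eq-curv}
|\ka(\dd,t)-\bk(\dd,t)|\le C\delta .
\end{equation}

By \eqref{eq-all} at time $2t_2$, we can apply Proposition \ref{prop-round} to the solution on $[4t_2,0)$, after a fixed rescaling. We obtain
\begin{equation}\label{eq-param}
|\La-1|+|z_0|\le C\e ,
\end{equation}
together with both estimates of the theorem for $t\ge t_2$, where $\mathcal E$ is comparable to $\e|t|^{7/2}$. For $-\delta_1T\le t\le t_2$ we have $\mathcal E=\delta$. At these times $O_t$ contains the unit disc and has diameter at most $C|t|$. So \eqref{eq-param} and \eqref{eq-nested} give $d(O^\La_t,O_t)\le C\e|t|$ and $d(K_t-z_0,K_t)\le C\e$, while \eqref{family} gives $|p^\La-p^1|\le C\e$. The estimates now follow from \eqref{eq-all} and \eqref{eq-curv}.

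\smallskip
It remains to consider, in either case, times with $\delta\ge\delta_1$. Then $\mathcal E\ge\delta_1^{7/2}$. We put the origin at the extinction point. By what we have proved and \eqref{eq-nested},
$$K_t\supset K_{-\delta_1T}\supset C^{-1}O^\La_{-\delta_1T}\supset C^{-1}\delta_1O^\La_t .$$
Apply a linear map which places $O^\La_t$ between the discs of radii $1$ and $2$. The image of $K_t$ has bounded area and contains a fixed disc about the origin, so it has bounded diameter. Thus $K_t\subset CO_t^\La$. Finally, let $t\ge-T/2$. Since $|t|\max_\dd p^\La$ is nondecreasing in $|t|$, we have $h^\La\le2|t|(\max_\dd p^\La)^{1/2}$. Then \eqref{upper} gives $p\le C\max_\dd p^\La$.
\end{proof}

\section{The optimal constants}\label{sec-sharp}

In this section we consider a sequence of thin solutions, in adapted coordinates, with $T\to\infty$. We suppress the index and pass to subsequences freely. The symbol $o(\cdot)$ refers to this sequence.

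\begin{lem}\label{lem-slopes}
We have $|a|\le(\frac\pi4+o(1))\e$. For each small fixed $\eta>0$,
$$|f^\pm_x|\le\big(\tfrac{3\pi}4+C\eta+o(1)\big)\e\qquad\text{for }|x|\le\eta|t|/2,\quad-T\le t\le t_1 .$$
\end{lem}

\begin{proof}
Let $m^\pm=f^\pm_x(\eta T,-T)$ and $n^\pm=f_x^\pm(-\eta T,-T)$. By concavity, the initial slopes over $|x|\le\eta T$ lie between these numbers. We have $\Box\arctan f_x=0$. The maximum principle on $|x|\le\eta|t|$, with the barrier $2\pi e^{\eta^2t}\cosh\eta x$, gives
\begin{equation}\label{eq-slopes}
m^\pm-o(\e)\le f_x^\pm\le n^\pm+o(\e)\qquad\text{for }|x|\le\eta|t|/2,\quad t\le t_1 .
\end{equation}
In particular $m^\pm-o(\e)\le a\le n^\pm+o(\e)$.

By \eqref{eq-early} and Lemma \ref{lem-sides}, the vertical chord of $K_{-T}$ at $x=\eta T$ has length $l\le\pi+C\eta+o(1)$, and the area to its right is at least $(\pi-C\eta-o(1))T$. If $m^++m^-<0$, then by concavity this area is at most $l^2/(2|m^++m^-|)$. The same argument applies on the left. Therefore
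$$-(m^++m^-)\le(\tfrac\pi2+C\eta+o(1))\e,\qquad n^++n^-\le(\tfrac\pi2+C\eta+o(1))\e .$$
Since $\eta$ is arbitrary, this bounds $|a|$. It also gives $m^\pm\ge-a-(\frac\pi2+C\eta+o(1))\e$ and $n^\pm\le-a+(\frac\pi2+C\eta+o(1))\e$. With \eqref{eq-slopes} the lemma follows.
\end{proof}

We next study the first order correction to the oval at bounded times.

\begin{prop}\label{prop-linear}
We have $\La=1+o(\e)$. Moreover $d(K_t-z_0,O^\La_t)\le(\frac12+o(1))\e|t|$, uniformly for $t$ in compact subsets of $(-\infty,0)$.
\end{prop}

\begin{proof}
We may assume that $a/\e\to a_0$ and $z_0/\e\to\zeta$. After a reflection, $0\le a_0\le\frac\pi4$. By section \ref{sec-classify}, $(h-\bh)/\e$ is bounded on compact time intervals. It solves \eqref{eq-g} with $\La_0=1$, and the coefficient converges smoothly by Theorem \ref{thm-main} and Lemma \ref{lem-compact}. So it converges in $C^\infty_{loc}$ to a function $J(\dd,t)$, $t<0$, with
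\begin{equation}\label{eq-J}
J_t=\bk^2(J_{\dd\dd}+J).
\end{equation}
We regard $J$ as a function on $\partial O_t$. In this proof $x$, $s$ and $\Box$ refer to that curve. Then \eqref{eq-J} reads $\Box J=\bk^2J$, or $(J\,ds)_t=J_{ss}\,ds$ along the normal motion. Since $K_t$ and $O_t$ have equal areas, $\int J\,ds=0$.

Let $t\le t_2$. By \eqref{eq-all}, $|J|\le Ct^2$. By \eqref{eq-oval}, the value of $Q/\e$ at the point of $\Gamma_t$ with normal angle $\dd$ tends to $-\rho J(\dd,t)$. So \eqref{eq-center} gives $|J-a_0x|\le Ce^{c_1t}$ for $|x|<c_1|t|$. In this region $\Box(J-a_0x)=\bk^2J=O(t^2e^t)$. Interior estimates give the corresponding bounds on $J_s$ and $(J-a_0x)_s$.

For $|\dd|\le\frac\pi2$ we introduce
$$\varphi=J_\dd\cos\dd+J\sin\dd=\cos^2\dd\,(J/\cos\dd)_\dd=J_s\tanh x+J\sin\dd .$$
Since $x_s=-\sin\dd$, the bounds above give, for $t\le t_2$,
\begin{equation}\label{eq-phi-data}
|\varphi|\le Ct^2,\qquad|\varphi-a_0(x-\tanh x)\sin\dd|\le Ce^{c_1t}\ \text{ where }x\le c_1|t|/2 .
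\end{equation}
We have $\varphi_\dd=(J_{\dd\dd}+J)\cos\dd$. Hence, by \eqref{eq-J} and \eqref{eq-oval},
\begin{equation}\label{eq-phi}
\varphi_t=\cos^2\dd\,(\bk^2\varphi_\dd/\cos^2\dd)_\dd=\bk^2\varphi_{\dd\dd}+2b\tan\dd\,\varphi_\dd .
\end{equation}

\begin{claim}\label{claim-PL}
Let $S\subset[-\frac\pi2,\frac\pi2]$ be a closed interval. Let $u$ be continuous on $S\times(-\infty,t_0]$ and solve \eqref{eq-phi} in the interior. Suppose that, as $t\to-\infty$, we have $u\le Ct^2$, and the positive part $u_+$ tends to zero uniformly on $x\le c_1|t|/2$. Then $u\le\sup_{\partial S\times(-\infty,t_0]}u_+$.
\end{claim}

\begin{proof}
Let $B=e^{\mu^2t+\mu x}$ with $\mu=c_1/4$. It is a supersolution of \eqref{eq-phi}, because $\Box B\ge0$ and $x_\dd\tan\dd\le0$. It is at least $e^{\mu^2|t|}$ where $x\ge c_1|t|/2$. Apply the maximum principle to $u-\eta B$ on $S\times[t',t_0]$. Let $t'\to-\infty$, and then let $\eta\downarrow0$.
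\end{proof}

\begin{claim}
We have $J(\pi-\dd,t)=-J(\dd,t)$ and $J(-\dd,t)=J(\dd,t)$.
\end{claim}

\begin{proof}
Let $J^e=J(\dd,t)+J(\pi-\dd,t)$. The function $\varphi$ formed from $J^e$ satisfies \eqref{eq-phi-data} with $a_0=0$, so it is $O(e^{c_1t})$ by Claim \ref{claim-PL}. Integrating in $\dd$ gives $|J^e-J^e(0,t)\cos\dd|\le Ce^{c_1t}$ for $|\dd|\le\frac\pi2$. Over this half of the oval, $\int J^eds=0$ and $\int\cos\dd\,ds=2Y$. Therefore $\int|J^e|\,ds\le C|t|e^{c_1t}$. This integral is nonincreasing in time, since $(J^eds)_t=J^e_{ss}\,ds$. Hence $J^e=0$.

It follows that $J^o=J(\dd,t)-J(-\dd,t)$ vanishes at $\dd=\pm\frac\pi2$. The function $\varphi$ formed from $J^o$ vanishes there too, and satisfies \eqref{eq-phi-data} with $a_0=0$. By Claim \ref{claim-PL} it is zero. So $J^o$ is a multiple of $\cos\dd$ at each time. Being odd, it vanishes.
\end{proof}

The limit of $(p-\bk^2)/\e$ is $-2\bk^3(J_{\dd\dd}+J)$. By the claim it changes sign under $\dd\mapsto\dd+\pi$. Thus $\frac2\pi\intd pe^{-2i\dd}d\dd=1+o(\e)$ for each fixed $t$. By Proposition \ref{prop-round}, for $t\ge t_2$ this integral differs from $\La$ by at most $C\e|t|^{5/2}$. Letting $t\to0$ gives $\La=1+o(\e)$. Consequently
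$$(h-z_0\cdot\nu-h^\La)/\e\to\tilde J:=J-\zeta\cdot\nu,$$
and $|\tilde J|\le Ct^4$ for $t\ge t_2$. Since $J(\frac\pi2,t)=0$, the vector $\zeta$ is horizontal. So $\tilde J$ solves \eqref{eq-J}, and has the same symmetries and the same $\varphi$ as $J$. It remains to show that $|\tilde J|\le\frac12|t|\bh$ on $[0,\frac\pi2]$.

Rotations of the oval generate the solution $-\bh_\dd$ of \eqref{eq-J}. Its function $\varphi$ is $x-\bk^{-1}\cos\dd=x-\tanh x$. Our $\varphi$ vanishes at $0$ and $\frac\pi2$. So \eqref{eq-phi-data} and Claim \ref{claim-PL} give $0\le\varphi\le a_0(x-\tanh x)$ on $[0,\frac\pi2]$. Hence $\tilde J/\cos\dd$ increases from $\sigma:=\tilde J(0,t)$ to $-\tilde J_\dd(\frac\pi2,t)$, and
\begin{equation}\label{eq-sandwich}
\sigma\cos\dd\le\tilde J\le\sigma\cos\dd-a_0\bh_\dd .
\end{equation}
If $\sigma>0$ or $\tilde J_\dd(\frac\pi2,t)>0$ at some time, then one of $\pm\tilde J$ lies above a positive multiple of the stationary solution $\cos\dd$ on $[-\frac\pi2,\frac\pi2]$. This persists by the maximum principle, and contradicts $\tilde J\to0$. So $\sigma\le0$ and $\tilde J_\dd(\frac\pi2,t)\le0$.

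The integral of $\tilde J\,ds$ over $0\le\dd\le\frac\pi2$ has time derivative $\bk\tilde J_\dd(\frac\pi2,t)\le0$ and tends to zero, so it is nonnegative. We integrate \eqref{eq-sandwich}, using $\bh_\dd=(|z|^2/2)_s$, and get
$$-\sigma Y\le\tfrac12a_0(X^2-Y^2)\le a_0X(X-Y).$$
Since $\bh\ge Y$ and $\bh\ge X\cos\dd$, \eqref{eq-sandwich} now gives
$$|\tilde J|/\bh\le a_0\max\{|\bh_\dd|,X-Y\}/Y .$$
By the Cauchy--Schwarz inequality, $\bk\ge(\sqrt{1+b}+\sqrt b)\,|\sin\dd\cos\dd|$. Therefore
$$|\bk_\dd|\le\sqrt{1+b}-\sqrt b=\bk(0,t)-\bk(\tfrac\pi2,t)=\tan(Y/2).$$
The right side decreases in $t$. Integrating over $[t,0)$ shows that $|\bh_\dd|$ and $X-Y$ are at most $|t|\tan(Y/2)\le\frac2\pi|t|Y$. Thus $|\tilde J|/\bh\le\frac2\pi a_0|t|\le\frac12|t|$.
\end{proof}

For large $|t|$ we need a sharp form of Lemma \ref{lem-static}.

\begin{lem}\label{lem-sharp}
Suppose that $t\to-\infty$ and $\delta\to0$ along the sequence, and that $|F|\le\beta\e|x|+o(\delta)$ on $\Gamma_t$ for a constant $\beta$. Then $d(K_t,O_t)\le(\frac2\pi\beta+o(1))\delta$.
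\end{lem}

\begin{proof}
By \eqref{eq-all}, $|x|\le(1+o(1))|t|$ on $\Gamma_t$. We claim that $|Q(\cdot,t_+)|\le(\beta+o(1))\delta$ on $\Gamma_t^+$. At points with $x\ge|t|/4$ this follows from \eqref{eq-integrate} and \eqref{eq-mass}. At points with $x\le|t|/4$ we split the arc of integration at abscissa $|t|/2$. On the far part $|H|\le1/\sinh(|t|/2)$, so it contributes $o(\delta)$. The near part contributes at most $\frac\pi2(\frac\beta2+o(1))\delta$. This proves the claim.

By \eqref{eq-gradQ}, $\Gamma_t^+$ lies within distance $k=(\beta+o(1))\delta$ of $\partial O_{t_+}$. So in the half plane $x\ge0$, $K_t$ lies between the inner and outer parallel bodies of $O_{t_+}$ at distance $k$. Half of $\partial O_{t_+}$ has length $(2+o(1))|t|$, and $A=\pi|t|+O(\delta)$. Comparing areas, we get $|t_+-t|\le(\frac2\pi\beta+o(1))\delta|t|$. Since $\bk\le|\cos\dd|+\sqrt b$, it follows that
$$|\bh(\dd,t_+)-\bh(\dd,t)|+k\le(\tfrac2\pi\beta+o(1))\,\delta\,\big(|t||\cos\dd|+\tfrac\pi2\big).$$
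Integrating $\bk\ge|\cos\dd|$ over $[t,-|t|^{1/2}]$ gives $\bh(\dd,t)\ge(1-o(1))(|t||\cos\dd|+\frac\pi2)$. So both parallel bodies lie between the dilates $(1\pm(\frac2\pi\beta+o(1))\delta)O_t$. The left half is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Take any sequence of solutions and times with $\delta\to0$. It is enough to prove the inclusions along a subsequence, with $o(1)$ in place of $\eta$. If $|\La||t|\to0$, they follow from Theorem \ref{thm-main}. So assume that $|\La||t|$ is bounded below. Then $|\La|T\to\infty$, and the argument of Case 1 shows that $T/w^2\to\infty$. We pass to adapted coordinates, in which $|t|$ is bounded below. If $|t|$ is also bounded above, Proposition \ref{prop-linear} finishes the proof.

Suppose that $t\to-\infty$. Since $\La=1+o(\e)$ and $z_0=O(\e)$, we may compare $K_t$ with $O_t$, at a cost of $o(\delta)$. If $t\ge t_1$, then \eqref{eq-F} and Lemma \ref{lem-slopes} allow $\beta=\frac\pi4$ in Lemma \ref{lem-sharp}, and we get
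\begin{equation}\label{eq-half}
d(K_t,O_t)\le(\tfrac12+o(1))\e|t| .
\end{equation}
If $t\le t_1$, then Lemmas \ref{lem-slopes} and \ref{lem-caps} allow any $\beta>\frac{3\pi}4$. This gives the inner inclusion.

For the outer inclusion when $t\le t_1$ we use the Harnack estimate. Let $t_3=-|t_1|^{1/2}$. For $t\le t'\le t_1$,
\begin{align*}
(1-\delta)^{1/2}\,\ka(\dd,t')&\le\frac{h(\dd,t_1)-h(\dd,t_3)}{t_3-t_1}\\
&\le|\cos\dd|+(\tfrac12+o(1))\,\e\,\bh(\dd,t_1).
\end{align*}
The first inequality follows from \eqref{harnack}. The second uses \eqref{eq-half} at $t_1$, \eqref{eq-all} at $t_3$, and $\bk\le|\cos\dd|+o(\e)$ on $[t_1,t_3]$. We integrate over $[t,t_1]$ and use \eqref{eq-half} at $t_1$ once more, to get
$$h(\dd,t)\le\big(1+\tfrac\delta2+o(\delta)\big)\big(\bh(\dd,t_1)+(t_1-t)|\cos\dd|\big)\le\big(1+\tfrac\delta2+o(\delta)\big)\bh(\dd,t).$$

\smallskip
We now show that the constants are optimal. Like Hu \cite[Section 6]{Hu}, who studied the position of the extinction point, we stretch a triangle. Fix a small $\delta$. In the $(\xi,y)$ plane, let $P$ be the triangle bounded by the lines $y=\pm\frac\pi2(1+\frac\xi2)$ and by a third line which meets the upper one at $\xi=\delta^2$. We choose the third line so that $P$ has area $\pi$ on each side of $\xi=0$. Its slope is then $-\frac{3\pi}4+O(\delta^2)$. Let $K_{-T}$ be the image of $P$ under $x=T\xi$, with the corners rounded off at a negligible scale and the area kept equal to $2\pi T$. We let $T\to\infty$.

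Let us compare the adapted coordinates with the given ones. Their horizontal axes make an angle $O(\e)$, since $|y|\le C$ on $K_{-T}$ in both. Their origins are at distance $O(1)$, since $|A(-T)-\pi T|\le C$. For $\eta\ll\delta^2$ we have $m^\pm=n^\pm$ in \eqref{eq-slopes}, so $m^\pm=a+o(\e)$, and the angle is in fact $o(\e)$. By \eqref{eq-early}, $f^\pm(0,-T)\to\frac\pi2$, so the vertical translation tends to $0$ and the dilation factor to $1$. We also know that $\La=1+o(\e)$ and $z_0=O(\e)$.

Hence, in the coordinates $(\xi,y)$, the extinction point tends to the origin, and at time $t=-\delta T$ the oval $O_t^\La$ tends to the rectangle $R=[-\delta,\delta]\times[-\frac\pi2,\frac\pi2]$. Along a subsequence, $K_t$ tends to a convex body $K_*\subset P$, and $K_*\supset(1-C\delta)R$ by Theorem \ref{thm-main}. Let $\xi_0=\delta(1-2C\delta)$. By concavity, the slopes $f^\pm_x$ at $x=\pm\xi_0T$ are at most $C(\delta)/T$ in modulus throughout $[-T,t]$. So the area between these two vertical lines changes by a bounded amount. It follows that $K_*$ coincides with $P$ over $|\xi|\le\xi_0$.

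If $rR\subset K_*$, then $(r\delta,\frac\pi2r)\in P$, which forces $r\le1-\frac32\delta+O(\delta^2)$. If $K_*\subset rR$, then $(\xi_0,-\frac\pi2(1+\frac{\xi_0}2))\in rR$, which forces $r\ge1+\frac12\delta-O(\delta^2)$.
\end{proof}

\section{Convexity conditions}\label{sec-convexity}

We finish by showing that a very thin curve with a slight bend stays far from every convex body, in the sense of Proposition \ref{prop-nonconvex}, until nearly all of its area is gone. We use the fact that the total absolute curvature is nonincreasing along the flow; see \cite[Section 5]{DHS}.

\begin{proof}[Proof of Proposition \ref{prop-nonconvex}]
Fix a large $m$, and then take $T$ large. The region
$$\{|x|\le T,\ \big|y-m|x|/T\big|\le\tfrac\pi2\}$$
has area $2\pi T$, and its boundary has total absolute curvature $2\pi+4\arctan(m/T)<2\pi+\eta$. Let $\Gamma_{-T}$ be obtained by rounding off the corners at a negligible scale, keeping these two properties and the symmetry $x\mapsto-x$. By \cite{Gr}, the flow is smooth and embedded until it becomes extinct at $t=0$. Its total absolute curvature stays below $2\pi+\eta$.

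We have $\Box(y\pm mx/T)=0$ and $\Box(x^2+2(t+T)+1)^{1/2}\ge0$. By the maximum principle, on $\Gamma_t$
$$\frac mT|x|-\frac74\le y\le\frac74+\frac mT\big(x^2+2(t+T)+1\big)^{1/2}.$$
So for large $T$ the curve, and the region it encloses, stay in the band $\big|y-m|x|/T\big|\le2$. At time $-\delta T$ the region has area $2\pi\delta T$. Hence $\Gamma_{-\delta T}$ contains two symmetric points with $|x|\ge\delta T/2$ and $y\ge m\delta/2-2$. It also contains a point with $x=0$ and $y\le2$. These three points span a triangle of area at least $\frac12\delta T(\frac12m\delta-4)$, which exceeds $2\pi S\delta T$ if $m$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Andrews, B., {\em Harnack inequalities for evolving hypersurfaces}; Math. Z. 217 (1994), 179--197.

\bibitem{AB} Andrews, B., Bryan, P., {\em A comparison theorem for the isoperimetric profile under curve shortening flow}; Comm. Anal. Geom. 19 (2011); arXiv:1104.0759.

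\bibitem{BLT} Bourni, T., Langford, M., Tinaglia, G., {\em Convex ancient solutions to curve shortening flow}; Calc. Var. Partial Differential Equations 59 (2020); arXiv:1903.02022.

\bibitem{Ch} Charyyev, J., {\em A compact non-convex ancient curve shortening flow}; arXiv:2204.05978.

\bibitem{CSSZ} Choi, K., Seo, D.-H., Su, W.-B., Zhao, K.-W., {\em Classification of ancient finite-entropy curve shortening flows}; arXiv:2603.09112.

\bibitem{DHS} Daskalopoulos, P., Hamilton, R., Sesum, N., {\em Classification of compact ancient solutions to the curve shortening flow}; J. Differential Geom. 84 (2010), 455--464. Section numbers refer to arXiv:0806.1757.

\bibitem{G} Gage, M., {\em An isoperimetric inequality with applications to curve shortening}; Duke Math. J. 50 (1983), 1225--1229.

\bibitem{GH} Gage, M., Hamilton, R., {\em The heat equation shrinking convex plane curves}; J. Differential Geom. 23 (1986), 69--96.

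\bibitem{Gr} Grayson, M., {\em The heat equation shrinks embedded plane curves to round points}; J. Differential Geom. 26 (1987), 285--314.

\bibitem{Ha} Hamilton, R., {\em Harnack estimate for the mean curvature flow}; J. Differential Geom. 41 (1995), 215--226.

\bibitem{Hu} Hu, B., {\em Depth bounds and a nearly complete affine characterization of extinction points in planar curve shortening flow}; arXiv:2612.40253.

\bibitem{HZ} Huang, Y., Zhu, J., {\em Optimal regularity for the arrival time equation}; arXiv:2609.31610.

\bibitem{LSS} Lotay, J., Schulze, F., Sz\'ekelyhidi, G., {\em Ancient solutions and translators of Lagrangian mean curvature flow}; Publ. Math. Inst. Hautes \'Etudes Sci. 140 (2024).

\bibitem{W} Wang, X.-J., {\em Convex solutions to the mean curvature flow}; Ann. of Math. 173 (2011), 1185--1239.

\bibitem{ZOKA} Zhang, Y., Olson, C., Khan, I., Angenent, S., {\em Nonconvex ancient solutions to curve shortening flow}; arXiv:2204.05253.

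\end{thebibliography}

\end{document}
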